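\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{The bang-bang problem for Markov chains with a given invariant law and for processes with independent increments on finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the transition matrix of a time-inhomogeneous Markov chain preserving a given positive law on $n$ states is always a finite product of Poisson matrices preserving that law. We prove that the answer is yes for $n\le3$ and no for $n\ge4$, whatever the law. As applications, we show that embeddability in a doubly stochastic chain is not a semialgebraic condition for $n\geq4$, and that the corresponding bang-bang property fails on every finite group which is neither abelian nor generalized dihedral.
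\end{abstract}

{\bf MSC-classification}: 60J27, 60B15, 15B51, 49K30

\section{Introduction}

A stochastic matrix is called embeddable if it is the transition matrix of a continuous time Markov chain, not necessarily homogeneous. The simplest examples are the Poisson matrices, that is, the exponentials of the extreme generators. Two generators which alternate rapidly act in the limit as their average, so finite products of Poisson matrices are dense among the embeddable ones. This was proved in [J73a], in the setting of probability measures on finite semigroups. The bang-bang problem asks whether the limit can be dispensed with. [J73b] showed that it can for interior points, and [JR79] gave a positive answer for all $3\times3$ matrices; see also [F80] and [R26].

In many applications the chain has to preserve a given law $\pi$ at all times. The uniform law gives the doubly stochastic chains (see [BS24]), and a Gibbs law gives the Markovian thermal processes. The extreme generators are then the directed cycles. If one follows a single initial distribution, finitely many elementary moves are known to suffice in every dimension ([LK22]). For the whole transition matrix, general control theory gives only density and the interior points (see Chapter 8 of [AS04]). Does the bang-bang property extend to the boundary?

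The same question arises for processes with independent increments. On a finite abelian group, the law of such a process at a fixed time is a finite convolution of Poisson laws. On a non-abelian group, [J73a] shows that it is a limit of such convolutions. Is the limit needed? We know of no earlier answer to either question.

In this article we prove the following conclusions.

1. \textit{Let $\pi$ be a positive law on $n$ states. The bang-bang property holds for the chains preserving $\pi$ if and only if $n\le3$.}

2. \textit{If $n\ge4$, some chain preserving $\pi$ has a transition matrix which is not even a finite product of transition matrices of homogeneous chains preserving $\pi$. Its distance from the products of $N$ Poisson matrices is of exact order $N^{-2}$.}

3. \textit{If $n\geq 4$, the transition matrices of doubly stochastic chains do not form a semialgebraic set.}

4. \textit{If a finite group is neither abelian nor generalized dihedral, it carries a process with independent increments whose terminal law is not a finite convolution of Poisson laws.}

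The negative results rest on one fact. Alternating two generators $g,h$, instead of running them together, leaves a second order error, and for suitable $g,h$ no other generator can cancel it. The tools are classical in optimal control: singular extremals, the transformation of [Goh66], and the strengthened Legendre--Clebsch condition (see [M73] and Chapter 20 of [AS04]). A similar sign lies behind the order barrier for splitting methods in [Sh89]. We prove directly the estimate that we need.

We do not treat the problem without an invariant law. Reversible chains and generalized dihedral groups are also left open, for a reason explained at the end.

The rest of the paper runs as follows. Section 2 fixes the notation. Section 3 gives a criterion for a matrix to have only one embedding. Section 4 contains the results on Markov chains, and Section 5 those on finite groups.

\section{Preliminary}

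We write $[A,B]=AB-BA$, and $|\cdot|$ for the operator norm.

\noindent{\bf Definition 2.1} Let $\cX$ be a finite set of real square matrices of the same size, each of trace $-1$. A {\it control of length $T$} is a measurable map $Q$ from $[0,T]$ to the convex hull of $\cX$. Its {\it endpoint} is $P(T)$, where
$$\dot P=PQ,\qquad P(0)=I.$$
We denote

i) by $\cE$ the set of all endpoints;

ii) by $\cH$ the set of endpoints of piecewise constant controls;

iii) by $\cB_N$ the set of products of $N$ {\it Poisson matrices} $e^{tX}$, $t\ge0$, $X\in\cX$, and by $\cB$ the union of the sets $\cB_N$.

\noindent Clearly $\cB\subset\cH\subset\cE$. We say that the {\it bang-bang property} holds if $\cB=\cE$. $\Box$

\noindent{\bf Remark 2.2} Since $\det P(T)=e^{-T}$, controls with the same endpoint have the same length. Concatenating controls multiplies their endpoints. $\Box$

\noindent{\bf Definition 2.3} Let $\pi$ be a positive law on $\{1,\dots,n\}$, $n\geq2$, and set $r_i=1/\pi_i$. For a simple directed cycle $c$ of length at least two, let $X_c$ be the Markov generator with rate $r_i$ on each arc $i\to j$ of $c$ and no other jumps. Set $\cX_\pi=\{X_c/|\tr X_c|\}$, where $c$ runs over all such cycles. $\Box$

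A generator $Q$ satisfies $\pi Q=0$ exactly when the fluxes $\pi_iQ_{ij}$, $i\ne j$, form a circulation, and every circulation is a non-negative combination of cycles. So the $X_c$ span the extreme rays of the cone of generators preserving $\pi$.

\noindent{\bf Theorem 2.4}([Go70]) Let $P(s,t)$, $0\le s\le t\le1$, be a continuous family of stochastic matrices with $P(t,t)=I$ and $P(s,t)P(t,u)=P(s,u)$. If $-\log\det P(0,t)$ is taken as the new time, then $P(0,\cdot)$ is Lipschitz and solves $\dot P=PQ$ a.e., where $Q(t)$ is a generator of trace $-1$.

Hence, for $\cX=\cX_\pi$, the set $\cE$ consists of the transition matrices of the chains with $\pi P(s,t)=\pi$ for all $s\le t$. A statement that a control is unique means that the chain is unique up to a deterministic time change.

\noindent{\bf Definition 2.5} Let $G$ be a finite group with identity $e$ and regular representation $x\mapsto R_x$. Set $\cX_G=\{(R_x-I)/|G|: x\ne e\}$. $\Box$

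We identify a measure $\mu$ on $G$ with $\sum_x\mu(x)R_x$. For $\cX=\cX_G$, the Poisson matrices are then the Poisson laws $\exp(t(\delta_x-\delta_e))$. By Theorem 2.4, $\cE$ is the set of terminal laws of the stochastically continuous processes with independent increments started at $e$.

\section{Matrices with a unique embedding}

In this section we assume that there are $g,h\in\cX$ and a linear functional $\ell$ on matrices such that

(H1) $\ell(g)=\ell(h)=\ell([g,h])=0$;

(H2) $\ell(X)<0$ for every $X\in\cX\setminus\{g,h\}$;

(H3) $\ell([g,[g,h]])<0$ and $\ell([h,[h,g]])<0$.

\noindent These conditions are unchanged if the elements of $\cX$ are multiplied by positive numbers, so they can be checked before the traces are normalized. Set $Y=g-h$ and $D=[g,h]$.

\noindent{\bf Lemma 3.1} There exist $T_0\in(0,1]$, $\kappa>0$ and an analytic function $u:[0,T_0]\to[\kappa,1-\kappa]$ with the following properties. Let
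$$Q^*=ug+(1-u)h,\qquad \dot P^*=P^*Q^*,\qquad P^*(0)=I,$$
and $\ell_t(A)=\ell(P^*(t)AP^*(t)^{-1})$. Then for $t\le T_0$ and $X\in\cX\setminus\{g,h\}$,
\begin{equation}\label{arc}
\ell_t(g)=\ell_t(h)=\ell_t(D)=0,\qquad \ell_t(X)\le-\kappa,\qquad \ell_t([Y,D])\le-2\kappa .
\end{equation}
Moreover, $u(0)$ depends only on the two numbers in (H3). If $u$ is constant, then $\ell([Q^*,[Q^*,D]])=0$.

{\bf Proof.} For $P$ near $I$, the numbers
$$\alpha(P)=\ell(P[g,[g,h]]P^{-1}),\qquad \beta(P)=\ell(P[h,[h,g]]P^{-1})$$
are negative. Let $P^*$ be the local solution of the analytic equation
\begin{equation}\label{ode}
\dot P=P\,\frac{\beta(P)g+\alpha(P)h}{\alpha(P)+\beta(P)},\qquad P(0)=I,
\end{equation}
and set $u=\beta/(\alpha+\beta)$ along it. For every matrix $A$ we have $\frac{d}{dt}\ell_t(A)=\ell_t([Q^*,A])$. Hence
$$\frac{d}{dt}\ell_t(D)=u\alpha-(1-u)\beta=0,$$
and $\ell_t(D)\equiv0$. Since $[Q^*,g]$ and $[Q^*,h]$ are multiples of $D$, we also get $\ell_t(g)\equiv\ell_t(h)\equiv0$. The inequalities in (\ref{arc}) follow by continuity, because $\ell_t([Y,D])=\alpha+\beta$. For the last assertion, differentiate $\ell_t(D)=0$ twice at $t=0$. $\Box$

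\noindent{\bf Theorem 3.2} For every sufficiently small $T>0$ we have:

i) $Q^*|_{[0,T]}$ is, up to a null set of times, the only control with endpoint $P^*(T)$;

ii) there are $c_1,c_2>0$ such that $c_1N^{-2}\le{\rm dist}(P^*(T),\cB_N)\le c_2N^{-2}$ for all $N\geq1$.

{\bf Proof.} Let $Q=\sum_Xw_XX$ be a control of length $T\le T_0$, with measurable convex weights $w_X$ and trajectory $P$. Set $\delta=|P(T)-P^*(T)|$. In Steps 1--3, the letter $C$ and the $O(\cdot)$ terms involve only constants which are independent of $T$ and $Q$.

{\bf Step 1.} A change of variables.

Set
$$w=\sum_{X\ne g,h}w_X,\qquad E=\sum_{X\ne g,h}w_X(X-Q^*),\qquad v=w_g-(1-w)u .$$
Then
$$Q=Q^*+vY+E,\qquad |v|\le1,\qquad |E|\le Cw .$$
Let $V(t)=\int_0^tv\,ds$, so that $|V|\le T$. Write $\tilde A=P^*A(P^*)^{-1}$. Since $[Q^*,Y]=-D$, we have $\frac d{dt}\tilde Y=-\tilde D$.

The matrix $R=P(P^*)^{-1}$ satisfies $\dot R=R(v\tilde Y+\tilde E)$. Put $Z=V\tilde Y$ and $S=Re^{-Z}$. Using
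$$\frac d{dt}e^{-Z}=-\int_0^1e^{-sZ}\dot Ze^{-(1-s)Z}ds,\qquad \dot Z=v\tilde Y-V\tilde D,$$
we see that the terms containing $v$ cancel. Thus $S(0)=I$ and $\dot S=SK$, where
\begin{eqnarray*}
K&=&e^{Z}\tilde Ee^{-Z}+V\int_0^1e^{sZ}\tilde De^{-sZ}ds\\
&=&\tilde E+V\tilde D+\tfrac12V^2[\tilde Y,\tilde D]+O(|V|w+|V|^3).
\end{eqnarray*}
By (\ref{arc}), $\ell(\tilde E)\le-\kappa w$, $\ell(\tilde D)=0$ and $\ell([\tilde Y,\tilde D])\le-2\kappa$. So for small $T$,
\begin{equation}\label{K}
\ell(K)\le-\frac\kappa2(w+V^2),\qquad |K|\le C(w+|V|).
\end{equation}

{\bf Step 2.} We claim that, for small $T$,
\begin{equation}\label{stab}
J:=\int_0^T(w+V^2)\,dt\le C\delta .
\end{equation}

Let $L=\int_0^T(w+|V|)dt$. By the Cauchy--Schwarz inequality and $w\le1$, we have $L^2\le2TJ$. By (\ref{K}) and Gronwall's lemma, $|S(t)-I|\le CL$ on $[0,T]$. Therefore
$$\ell(S(T)-I)=\int_0^T\ell(K)\,dt+\int_0^T\ell((S-I)K)\,dt\le-\frac\kappa2J+CL^2 .$$

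On the other hand, $S(T)=e^{-Z(T)}+O(\delta)$. The norm of $\tilde Y$ is bounded away from zero and $|V|\le T$, so for small $T$
$$|V(T)|\le C|e^{-Z(T)}-I|\le C(L+\delta).$$
Since $\ell(\tilde Y)=0$ and $\delta\le C$, it follows that
$$\ell(S(T)-I)\ge-C(V(T)^2+\delta)\ge-C(L^2+\delta).$$
The two estimates give $\frac\kappa2J\le CTJ+C\delta$, and (\ref{stab}) follows.

{\bf Step 3.} Proof of i).

A control with endpoint $P^*(T)$ has length $T$ by Remark 2.2. Then (\ref{stab}) with $\delta=0$ gives $w=0$ and $v=0$ a.e., that is, $Q=Q^*$ a.e.

{\bf Step 4.} Proof of ii).

Fix $T$, and take a product of $N$ Poisson matrices at distance $\delta$ from $P^*(T)$. For the lower bound we may assume that $\delta$ is small. Comparing determinants, we find that the length of the product is $T+O(\delta)$. Cut the control at time $T$, or prolong its last piece up to $T$. This moves the endpoint by $O(\delta)$, so (\ref{stab}) still holds with another constant.

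Let $\tau_1,\dots,\tau_N$ be the lengths of the pieces. A piece with a generator other than $g,h$ contributes at least $\tau_i\ge\tau_i^3$ to $J$. On a piece with generator $g$ or $h$, the function $v$ has constant sign and $|v|\ge\kappa$, so the contribution is at least $\kappa^2\tau_i^3/12$. Hence
$$C\delta\ge J\ge\frac{\kappa^2}{12}\sum_i\tau_i^3\ge\frac{\kappa^2T^3}{12N^2}.$$

For the upper bound, divide $[0,T]$ into $m$ intervals of length $\tau$. On each of them use $e^{\tau ug/2}e^{\tau(1-u)h}e^{\tau ug/2}$, with $u$ evaluated at the midpoint. By Taylor's formula the error on one interval is $O(\tau^3)$. So these $3m$ factors give a total error $O(m^{-2})$. $\Box$

\noindent{\bf Corollary 3.3} For small $T>0$ we have $P^*(T)\in\cE\setminus\cB$. If $u$ is not constant, then $P^*(T)\notin\cH$. Moreover,
\begin{equation}\label{div}
\{A\in\cE:\ AB=P^*(T)\ \textrm{for some}\ B\in\cE\}=\{P^*(t):0\le t\le T\}.
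\end{equation}

{\bf Proof.} The first assertion follows from Theorem 3.2 ii). The second follows from Theorem 3.2 i), since a non-constant analytic function is not piecewise constant. For (\ref{div}), apply Theorem 3.2 i) to the concatenation of controls for $A$ and $B$. $\Box$

\section{Markov chains with a given invariant law}

In this section $\cX=\cX_\pi$.

\noindent{\bf Theorem 4.1} Let $n\ge4$. For every positive law $\pi$, there is a matrix in $\cE\setminus\cH$ which has the properties i) and ii) of Theorem 3.2.

{\bf Proof.} Label the states so that $r_3+r_4\le r_1+r_2$. We take, before normalization,
$$g=X_{(123)},\qquad h=X_{(124)}.$$
Let $e_i$ be the unit row vectors, and let $A_i$ denote the $i$-th row of a matrix $A$. The non-zero rows of $g$ and $h$ are
\begin{eqnarray*}
&g_1=h_1=r_1(e_2-e_1),\qquad g_2=r_2(e_3-e_2),\qquad h_2=r_2(e_4-e_2),&\\
&g_3=r_3(e_1-e_3),\qquad h_4=r_4(e_1-e_4).&
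\end{eqnarray*}

{\bf Step 1.} We check (H1)--(H3).

Set $\ell(A)=\sum_{i,j}m_{ij}\pi_iA_{ij}$. Here $m_{ij}=0$ on the diagonal and on the five arcs $12,23,31,24,41$. The numbers $m_{34},m_{43}<0$ will be chosen below, and all other $m_{ij}$ equal $-1$. On the first four columns, the first four rows of $m$ are
\begin{eqnarray*}
&m_1=(0,0,-1,-1),\qquad m_2=(-1,0,0,0),&\\
&m_3=(0,-1,0,m_{34}),\qquad m_4=(0,-1,m_{43},0).&
\end{eqnarray*}

The number $\ell(X_c)$ is the sum of the $m_{ij}$ over the arcs of $c$. The only cycles contained in the five arcs above are $(123)$ and $(124)$. This gives (H2) and $\ell(g)=\ell(h)=0$.

With $a=e_1-e_2$ and $b=e_3-e_4$, the non-zero rows of $D=[g,h]$ are
\begin{equation}\label{D}
D_1=-r_1r_2b,\qquad D_2=r_2^2b,\qquad D_3=-r_1r_3a,\qquad D_4=r_1r_4a .
\end{equation}
Since $b\cdot m_1=b\cdot m_2=0$ and $a\cdot m_3=a\cdot m_4=1$, we get $\ell(D)=0$. So (H1) holds.

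Next,
\begin{eqnarray*}
\ell(gD)&=&(D_2-D_1)\cdot m_1+(D_3-D_2)\cdot m_2+(D_1-D_3)\cdot m_3\\
&=&2r_1r_3+r_1r_2m_{34},\\
\ell(Dg)&=&r_2\,g_3\cdot(m_2-m_1)+r_1(g_1-g_2)\cdot(m_4-m_3)\\
&=&-2r_2r_3-r_1r_2m_{43}.
\end{eqnarray*}
Subtracting, and then exchanging the states $3$ and $4$, we obtain
\begin{eqnarray}
\ell([g,[g,h]])&=&2r_3(r_1+r_2)+r_1r_2(m_{34}+m_{43}),\label{L1}\\
\ell([h,[h,g]])&=&2r_4(r_1+r_2)+r_1r_2(m_{34}+m_{43}).\label{L2}
\end{eqnarray}
Fix the sum $m_{34}+m_{43}$ so negative that (H3) holds.

{\bf Step 2.} The difference $m_{34}-m_{43}$ can be chosen so that $u$ is not constant.

By Lemma 3.1, (\ref{L1}) and (\ref{L2}), the matrix $Q:=Q^*(0)=\lambda g+\mu h$ does not depend on this difference. Here $\lambda,\mu>0$. Set $\sigma=\lambda+\mu$ and $\rho=r_1r_2r_3$. From (\ref{D}) we compute
\begin{eqnarray*}
(Q^2D)_{34}&=&-\rho\lambda\,(\sigma(r_1+r_2)+\lambda r_3),\\
(QDQ)_{34}&=&-\rho\lambda\mu\,(r_3+r_4),\\
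(DQ^2)_{34}&=&-\rho\mu\,(\sigma(r_1+r_2)+\mu r_4).
\end{eqnarray*}
So $F:=[Q,[Q,D]]=Q^2D-2QDQ+DQ^2$ satisfies $\pi_3F_{34}=r_1r_2\Delta$, where
$$\Delta=2\lambda\mu(r_3+r_4)-\sigma^2(r_1+r_2)-\lambda^2r_3-\mu^2r_4 .$$
We have $\Delta<0$, because $2\lambda\mu\le\sigma^2/2$ and $r_3+r_4\le r_1+r_2$.

Exchanging the states $3$ and $4$, together with $\lambda$ and $\mu$, changes the sign of $D$ and leaves $\Delta$ unchanged. Thus $\pi_4F_{43}=-r_1r_2\Delta$. Consequently $\ell(F)$ is an affine function of $m_{34}-m_{43}$ with the non-zero slope $r_1r_2\Delta$. Choose the difference so that $m_{34},m_{43}<0$ and $\ell(F)\ne0$. By Lemma 3.1, $u$ is not constant. Theorem 3.2 and Corollary 3.3 complete the proof. $\Box$

\noindent{\bf Corollary 4.2} Let $\pi$ be uniform and $n\ge4$. Let
$$Q=\left(\begin{array}{rrrr}-2&2&0&0\\0&-2&1&1\\1&0&-1&0\\1&0&0&-1\end{array}\right),$$
completed by zeros if $n>4$. For small $s>0$, the homogeneous chain with generator $Q$ is, up to a time change, the only doubly stochastic chain with transition matrix $e^{sQ}$. Furthermore, $\cE$ is not semialgebraic.

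{\bf Proof.} In Step 1 above take $m_{34}=m_{43}=-3$. Then (H3) holds by (\ref{L1}) and (\ref{L2}). The exchange of the states $3$ and $4$ preserves $\ell$ and $Q$, and it interchanges $g$ and $h$. So $\alpha=\beta$ along $e^{tQ/6}$, and this curve is the solution of (\ref{ode}). The first assertion now follows from Theorem 3.2.

Suppose that $\cE$ is semialgebraic. By (\ref{div}) and the Tarski--Seidenberg theorem, so is the arc $\{e^{tQ}:0\le t\le s\}$. The non-zero eigenvalues of $Q$ are $-1$, with eigenvector $b^\top$, and $(-5\pm i\sqrt7)/2$. On the arc, the affine functions $x=\frac12bAb^\top$ and $y=\tr A-x-(n-3)$ of the matrix $A$ take the values
$$x=e^{-t},\qquad y=2e^{-5t/2}\cos(\sqrt7t/2).$$
This plane arc is semialgebraic with empty interior, so some non-zero polynomial $p(x,y)$ vanishes on it. By analyticity, $p$ vanishes on the curve for all real $t$. Dividing by a power of $y$, we may assume that $p(x,0)\not\equiv0$. But the curve meets the line $y=0$ at infinitely many points, a contradiction. $\Box$

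We turn to the case $n=3$. A generator preserving $\pi$ is determined by its restriction to the plane $W=\{f\in R^3:\pi f=0\}$. If its trace is $-1$, we write this restriction as $-\frac12I+Q^\circ$, with $Q^\circ\in sl(W)$. On $sl(W)$ we use the non-degenerate form $\langle A,B\rangle=\tr AB$, for which
$$AB+BA=\langle A,B\rangle I,\qquad \langle A,A\rangle=-2\det A .$$
Let $U$ be the convex hull of the five points $X^\circ$, $X\in\cX_\pi$, which we call vertices. The generator $Z_0=\frac12({\bf 1}\pi-I)$ has positive off-diagonal entries, and $Z_0^\circ=0$. So $0$ is an interior point of $U$.

\noindent{\bf Lemma 4.3} Let $n=3$ and $M\in sl(W)\setminus\{0\}$. If $\langle M,\cdot\rangle$ attains its maximum over $U$ at two different vertices $A,A'$, then $\langle A-A',A-A'\rangle>0$.

{\bf Proof.} We have $X_{(123)}+X_{(132)}=X_{(12)}+X_{(23)}+X_{(13)}$. If both $3$-cycles attained the maximum, then all five vertices would, which is impossible since $U$ has interior points. So we may assume that $A$ comes from the cycle $(12)$.

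Let $X,X'$ be the corresponding elements of $\cX_\pi$, restricted to $W$. They have trace $-1$, and $\det X=0$. Hence
$$\det(A-A')=\det(X-X')=\det X'-1+\tr XX' .$$
If $X'$ comes from a $2$-cycle, then $-X$ and $-X'$ are different orthogonal projections of rank one in $L^2(\pi)$. So the right side equals $\tr XX'-1<0$.

If $X'$ comes from a $3$-cycle, set $s_1=r_1+r_2+r_3$ and $s_2=r_1r_2+r_2r_3+r_3r_1$. Then
$$\det X'=\frac{s_2}{s_1^2},\qquad 1-\tr XX'=1-\frac{r_1^2+r_1r_2+r_2^2}{(r_1+r_2)s_1}=\frac{s_2}{(r_1+r_2)s_1},$$
and again $\det(A-A')<0$. $\Box$

\noindent{\bf Theorem 4.4} Let $n\le3$. For every positive law $\pi$ we have $\cB=\cE$.

{\bf Proof.} For $n=2$ there is only one cycle, and there is nothing to prove. Let $n=3$.

{\bf Step 1.} $e^{sZ_0}\in\cB$ for all $s\ge0$.

Write $\cX_\pi=\{X_1,\dots,X_5\}$. These matrices span the four-dimensional algebra $\{A:A{\bf 1}=0,\ \pi A=0\}$, and $Z_0=\sum_iy^0_iX_i$ for some $y_i^0>0$. The map
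$$(s,y)\mapsto s^{-1}\log(e^{sy_1X_1}\cdots e^{sy_5X_5})$$
takes values in this algebra, is analytic near $(0,y^0)$, and equals $\sum_iy_iX_i$ at $s=0$. By the implicit function theorem, for small $s$ it takes the value $Z_0$ at some $y$ with positive coordinates. This proves the claim for small $s$. Taking powers gives it for all $s$.

{\bf Step 2.} Reduction to a time optimal control.

The endpoint $P$ of a control of length $T$ satisfies $P|_W=e^{-T/2}S(T)$, where $\dot S=SQ^\circ$, $S(0)=I$ and $Q^\circ(t)\in U$. Since $U$ is compact and convex, some control $A(t)\in U$ reaches $S(T)$ in the least possible time $T_1\le T$ (Filippov's theorem, Chapter 10 of [AS04]). If $P_1$ is its endpoint, then $P=P_1e^{(T-T_1)Z_0}$. By Step 1, it suffices to show that $A$ is piecewise constant with values in the set of vertices.

By the Pontryagin maximum principle (Chapter 12 of [AS04]), there is a Lipschitz curve $M(t)\in sl(W)\setminus\{0\}$ such that, for a.e. $t$,
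\begin{equation}\label{pmp}
\dot M=[M,A],\qquad \langle M,A\rangle=\max_{A'\in U}\langle M,A'\rangle ,
\end{equation}
and the maximum is constant in $t$. It is positive since $0$ is interior to $U$, and we normalize it to be $1$. By (\ref{pmp}), $\langle M,M\rangle$ is equal to a constant $\gamma$.

{\bf Step 3.} $A$ is piecewise constant.

Let $\Sigma$ be the set of $M'\in sl(W)$ such that $\langle M',M'\rangle=\gamma$ and the maximum of $\langle M',\cdot\rangle$ over $U$ equals $1$ and is attained at two or more vertices. We first show that $\Sigma$ is finite.

Each point of $\Sigma$ lies on a line $\{M':\langle M',A_1\rangle=\langle M',A_2\rangle=1\}$, where $A_1,A_2$ are vertices and, by Lemma 4.3, $Y=A_1-A_2$ satisfies $\langle Y,Y\rangle>0$. It is enough to show that the quadratic function $\langle M',M'\rangle$ is not constant on this line. Suppose that it is, and let $\nu$ be the direction of the line. Then $\langle\nu,\nu\rangle=\langle M',\nu\rangle=0$. So $\nu$ and $M'$ belong to the plane $\nu^\perp={\rm span}(A_1,A_2)$, which therefore has the basis $\nu,Y$. Since $\langle M',Y\rangle=\langle\nu,Y\rangle=0$, the matrix $M'$ is a multiple of $\nu$. This contradicts $\langle M',A_1\rangle=1$.

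On each component of $\{t:M(t)\notin\Sigma\}$ the maximizing vertex is unique and constant, and $A$ equals this vertex. If $M$ is in $\Sigma$ at both ends of the component, then its length is the first positive time at which the corresponding solution of $\dot M=[M,A]$ meets $\Sigma$. This time depends only on the starting point and on the vertex, so it has finitely many possible values. Thus there are finitely many components.

On each remaining interval, $M$ is constant because $\Sigma$ is finite. There $[M,A]=0$, so $A$ is a multiple of $M$. The multiple is fixed by $\langle M,A\rangle=1$, and hence $A$ is constant.

{\bf Step 4.} Every value which $A$ takes on an interval is a vertex.

Suppose not. By Step 3, such a value $A$ is a multiple of $M$, and $\langle A,A\rangle\ne0$ because $\langle M,A\rangle=1$. It is a convex combination, with positive weights, of at least two maximizing vertices. Let $Y$ be the difference of two of them. Then $\langle A,Y\rangle=0$, $\langle Y,Y\rangle>0$ by Lemma 4.3, and there is $\varepsilon>0$ such that $A+xY\in U$ for $|x|\le2\varepsilon$. In particular $AY=-YA$, and
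$$[Y,[Y,A]]=2\langle Y,Y\rangle A,\qquad [A,[A,Y]]=2\langle A,A\rangle Y .$$

For $|x|\le\varepsilon$ let $A_\pm=A+(x\pm\varepsilon)Y$, and consider
$$\Lambda=\log\big(e^{\tau A_+/2}e^{\tau A_-}e^{\tau A_+/2}\big).$$
Conjugation by $AY$ changes the signs of $A$ and $Y$, and so it inverts this product. Therefore $\Lambda$ lies in the span of $A$ and $Y$, say $\Lambda=2\tau(pA+qY)$. The symmetric Baker--Campbell--Hausdorff formula reads
$$\Lambda=\tau(A_++A_-)+\tau^3\Big(\frac1{12}[A_-,[A_-,A_+]]-\frac1{24}[A_+,[A_+,A_-]]\Big)+O(\tau^5).$$
It shows that $p$ and $q$ are analytic in $(\tau,x)$, with
$$p=1+\frac{\varepsilon^2}{12}\langle Y,Y\rangle\tau^2+O(|x|\tau^2+\tau^4),\qquad q=x+O(\tau^2).$$
By the implicit function theorem we can choose $x=O(\tau^2)$ so that $q=0$. Then $p>1$ for small $\tau>0$. Thus $e^{2\tau pA}$ can be reached in time $2\tau<2\tau p$, which contradicts time optimality. $\Box$

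\section{Processes with independent increments on finite groups}

A group is called generalized dihedral if it has an abelian subgroup of index two such that every element outside this subgroup has order two.

\noindent{\bf Theorem 5.1} Let $G$ be a finite group which is neither abelian nor generalized dihedral, and let $\cX=\cX_G$. Then some law in $\cE$ has the properties i) and ii) of Theorem 3.2. In particular, it is not a finite convolution of Poisson laws.

{\bf Proof.} We first find non-commuting elements $x,y$ of order greater than two. If there are none, the elements of order greater than two generate an abelian normal subgroup $H$, and $H\ne G$. For $z\notin H$ and $k\in H$ we have $z^2=(zk)^2=e$, so $zkz^{-1}=k^{-1}$. If the index of $H$ exceeded two, we could find $z,z'$ with $z,z',zz'\notin H$. Then $zz'$ would both invert and centralize $H$. So all elements of $G$ would have order at most two, and $G$ would be abelian. Thus the index is two and $G$ is generalized dihedral, contrary to the assumption.

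Define $m:G\to R$ by
$$m(z)=\left\{\begin{array}{rl}0,&z\in\{e,x,y\},\\-1,&z\in\{xyx,yxy\}\setminus\{e,x,y\},\\-2,&\textrm{otherwise.}\end{array}\right.$$
The matrices $R_z$ are linearly independent, so there is a linear functional with $\ell(R_z)=m(z)$. Before normalization, let $g=R_x-I$ and $h=R_y-I$.

None of the six elements $xy,\ yx,\ x^2y,\ yx^2,\ y^2x,\ xy^2$ belongs to $\{e,x,y,xyx,yxy\}$. In fact, after cancellation, each such equality gives $xy=yx$, $x^2=e$ or $y^2=e$. So $m=-2$ at these six elements. Hence (H1) and (H2) hold, and
$$\ell([g,[g,h]])=m(x^2y)-2m(xyx)+m(yx^2)\le-2 .$$
By symmetry the second inequality of (H3) holds as well. Theorem 3.2 now applies. $\Box$

\noindent{\bf Corollary 5.2} On the alternating group $A_4$ there is a stochastically continuous process with independent increments, started at $e$, whose terminal law is not a finite convolution of compound Poisson laws.

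{\bf Proof.} Let $u$ and $T$ be given by the proof of Theorem 4.1 for the uniform law on four states. Consider the process on $[0,T]$ which jumps by $(123)$ at rate $u(t)/3$ and by $(124)$ at rate $(1-u(t))/3$. The permutation representation sends its terminal law to $P^*(T)$. It sends every compound Poisson law to the exponential of a doubly stochastic generator. Since $P^*(T)\notin\cH$, the conclusion follows. $\Box$

We close with the cases which our criterion does not reach. If $x^2=e$, then
$$[R_x,[R_x,R_y]]=2(R_y-I)-2(R_{xyx}-I),$$
so (H1) and (H2) contradict (H3). The error of alternation can then be cancelled by the conjugate jump $xyx$. In a generalized dihedral group, every non-commuting pair contains such an $x$. The same identity holds for transpositions, which give the extreme generators of symmetric chains. We do not know whether the bang-bang property holds for all generalized dihedral groups, or for reversible chains when only reversible generators are allowed.

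\end{document}
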